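\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ul}{\underline}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}

\title[A Hopf theorem for all triangulations]{A Hopf theorem for all triangulations of odd-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every triangulation of a closed odd-dimensional manifold carries a combinatorial vector field without critical cells, that is, a complete matching on its Hasse diagram. This answers a question of Meigniez which was open already in dimension $3$. The proof uses the hard Lefschetz theorem for simplicial spheres, and the statement fails for regular CW decompositions. As an application, a universal number of barycentric subdivisions of any triangulated closed oriented $3$-manifold suffices to realize by complete matchings all $\Spinc$-structures with non-zero Heegaard Floer homology.
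\end{abstract}

\maketitle

\section{Introduction}

In the work of R. Forman \cite{Forman1,Forman2}, a vector field on a cell complex is a matching on its Hasse diagram, and the unmatched cells play the role of zeros. Matchings without closed paths are the gradients of discrete Morse theory. Complete matchings, which leave no cell unmatched, are the analogues of non-singular vector fields. By a theorem of Hopf, every closed smooth manifold of odd dimension has a non-singular vector field. The basic existence problem for complete matchings is whether this remains true on a given triangulation.

Gallais \cite{Gallais} deduced from his realization of the Thom-Smale complex that a closed $3$-manifold has \emph{some} triangulation with a complete matching. With Heegaard Floer homology in view, he also realized each Euler structure of an oriented $3$-manifold in this way, on a triangulation depending on the structure. Meigniez \cite{Meigniez} showed that a smooth triangulation of a closed connected manifold with zero Euler characteristic has a subdivision with a complete matching, and that subdividing can be necessary in each even dimension $d\geq 4$. Without subdividing, he treated odd-dimensional rational homology spheres, $3$-manifolds with first Betti number one, and triangulations transverse to a non-singular vector field. He asked whether \emph{every} triangulation of \emph{every} closed odd-dimensional manifold has a complete matching, and noted that this was open even in dimension $3$.

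We answer this question positively in all odd dimensions (Theorem \ref{thm:main}). The triangulation need not be smooth or PL, and the manifold need not be orientable. In even dimension the same proof removes all critical cells above the middle dimension. The odd-dimensional theorem also holds for cubulations, but it is false for regular CW decompositions in every odd dimension $d\geq3$. It is therefore not a formal consequence of Poincar\'e duality.

Gaussian elimination in the simplicial chain complex leaves one critical cell for each generator of the homology, so we work with other complexes. They are the skeletal rigidity complexes \cite{Lee,TW} of the even-dimensional links. These are exact by the hard Lefschetz theorem for spheres, due to Adiprasito \cite{Adiprasito} and, in the form we use, to Papadakis and Petrotou \cite{PP,KX}. Each of them gives a matching with multiplicities in one star. We show that a combination of these local matchings with \emph{positive} coefficients covers each simplex exactly once. This refines the classical observation that the Dehn--Sommerville relations in the links force the Euler characteristic to vanish \cite{Klee}.

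The construction is explicit enough to control Euler structures. Up to factors depending only on the dimension, the convex hull of the characteristic classes of complete matchings is the unit ball of a natural norm (Theorem \ref{thm:hull}). All Euler structures of bounded norm are realized after a number of barycentric subdivisions which depends neither on the manifold nor on the triangulation (Theorem \ref{thm:subdivision}). In dimension $3$ this covers all $\Spinc$-structures with non-zero Heegaard Floer homology. For rational homology $3$-spheres no subdivision is needed (Theorem \ref{thm:qhs}).

Section \ref{sec:fields} recalls two standard ways of producing matchings. Section \ref{sec:lefschetz} contains the existence theorem and the counterexample for regular CW decompositions. Euler structures are studied in section \ref{sec:euler}.

\section{Combinatorial vector fields}\label{sec:fields}

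\subsection{Matchings and fractional matchings}
Let $X$ be a finite regular CW complex. Its Hasse diagram has one vertex for each (non-empty) cell, and one edge for each pair consisting of a cell and one of its hyperfaces. This graph is bipartite, according to the parity of the dimension.

\begin{definition}
A \emph{combinatorial vector field} on $X$ is a matching on its Hasse diagram. The unmatched cells are called \emph{critical}. The matching is \emph{complete} if it has no critical cell.
\end{definition}

If $x$ is a non-negative function on the edges of a graph, the \emph{degree} $\deg_x(\sigma)$ is the sum of the values of $x$ on the edges at the vertex $\sigma$. We call $x$ a \emph{fractional matching} if all degrees are at most $1$. We identify a matching with its indicator function. The following is the classical description of the matching polytope of a bipartite graph \cite[Chapter 7]{LP}.

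\begin{lemma}\label{lem:fractional}
A fractional matching $x$ on a finite bipartite graph is a convex combination of matchings. Each matching which occurs with a positive coefficient covers all the vertices $\sigma$ such that $\deg_x(\sigma)=1$.
\end{lemma}

\subsection{Matchings given by exact complexes}
The next lemma is also well known; compare \cite{Stanley} and \cite{Meigniez}.

\begin{lemma}\label{lem:exact}
Let $(E^*,\delta)$ be a bounded exact complex of finite-dimensional vector spaces, and let $B^j$ be a basis of $E^j$. The union of the $B^j$ can be partitioned into pairs $(b,b')$ such that $b'$ has a non-zero coefficient in $\delta b$.
\end{lemma}

\begin{proof}
Choose $B^j_+\subset B^j$ which $\delta$ maps bijectively to a basis of $\delta E^j$, and let $B^j_-$ be its complement in $B^j$. The span of $B^j_+$ is complementary to $\ker\delta=\delta E^{j-1}$. Hence the coordinate projection from $\delta E^{j-1}$ to the span of $B^j_-$ is an isomorphism. The submatrix of $\delta$ with columns $B^{j-1}_+$ and rows $B^j_-$ is therefore square and invertible. A non-zero term of its determinant pairs $B^{j-1}_+$ with $B^j_-$.
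\end{proof}

We call a union $P$ of open cells of $X$ \emph{acyclic} if it is locally closed and its compactly supported cohomology $H^*_c(P;\F_2)$ vanishes. Then $P=X_1-X_0$ for a pair of subcomplexes with $H^*(X_1,X_0;\F_2)=0$. By Lemma \ref{lem:exact}, the cells of an acyclic set can be completely matched among themselves.

\section{Relation between matchings and the Lefschetz property}\label{sec:lefschetz}

The purpose of this section is to prove the following.

\begin{theorem}[Combinatorial Hopf theorem]\label{thm:main}
Let $T$ be a simplicial complex homeomorphic to a closed manifold of dimension $d$.
\begin{enumerate}
\item If $d$ is odd, the Hasse diagram of $T$ has a complete matching.
\item If $d$ is even, $T$ has a combinatorial vector field with no critical cell of dimension greater than $d/2$.
\end{enumerate}
\end{theorem}

We identify a simplex $\sigma$ with its set of vertices, so that $|\sigma|=\dim\sigma+1$. A finite pure simplicial complex $S$ of dimension $n$ is a \emph{homology sphere} if the link of each face $\sigma$, the empty face included, has the $\F_2$-homology of a sphere of dimension $n-|\sigma|$. The link of a non-empty simplex $\rho$ of $T$ is a homology sphere of dimension $d-|\rho|$. This is the only property of $T$ that the proof uses.

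\subsection{Face rings}
Let $S$ be a homology sphere of even dimension $2q-2$, with $q\geq1$. Let $\kk=\F_2(a_{iv})$ be the field of rational functions in variables $a_{iv}$, where $1\leq i\leq 2q-1$ and $v$ is a vertex of $S$. The face ring $\kk[S]$ is the quotient of the polynomial ring in variables $t_v$ by the monomials whose support is not a face of $S$. Put
$$
\theta_i=\sum_v a_{iv}t_v\quad(1\leq i\leq 2q-1),\qquad \theta_{2q}=\sum_v t_v,
$$
and let $A$ be the graded ring $\kk[S]/(\theta_1,\dots,\theta_{2q-1})$.

\begin{theorem}[Reisner; Papadakis--Petrotou]\label{thm:lefschetz}
The sequence $\theta_1,\dots,\theta_{2q-1}$ is regular in $\kk[S]$, and multiplication by $\theta_{2q}$ is an isomorphism $A_{q-1}\to A_q$.
\end{theorem}

The first assertion follows from \cite{Reisner}. The second one is the middle case of the hard Lefschetz theorem in characteristic $2$ \cite{PP}. For this choice of linear forms, see \cite[Theorem 1.2]{KX} and the paragraph after it.

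\subsection{Even-dimensional spheres}
The \emph{augmented} Hasse diagram of a simplicial complex is obtained by adding the empty face and joining it to all the vertices.

\begin{proposition}\label{prop:local}
Let $S$ be a homology sphere of dimension $2q-2$. There is a non-negative integer function $y$ on the edges of the augmented Hasse diagram of $S$ such that, for each face $\sigma$,
$$
\deg_y(\sigma)=\binom{2q-|\sigma|}{q}.
$$
\end{proposition}

\begin{proof}
For a vertex $v$, let $p_v=(a_{1v},\dots,a_{2q-1,v},1)\in\kk^{2q}$. Let $U$ be the dual of $\kk^{2q}$, and let $\iota_v$ be the contraction with $p_v$ on the exterior algebra $\Lambda U$. The part of degree $q$ of the Koszul complex of $\theta_1,\dots,\theta_{2q}$ is
$$
K^j=\Lambda^{q-j}U\otimes\kk[S]_j\quad(0\leq j\leq q),\qquad \delta=\sum_v\iota_v\otimes t_v.
$$
The full Koszul complex is the mapping cone of $\theta_{2q}$ acting on the Koszul complex of $\theta_1,\dots,\theta_{2q-1}$. By Theorem \ref{thm:lefschetz}, the latter is a resolution of $A$. Thus $K^*$ has the same cohomology as the two-term complex $A_{q-1}\to A_q$, and the same theorem shows that $K^*$ is exact.

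For a face $\sigma$, the vectors $p_v$ with $v\in\sigma$ are linearly independent. Their annihilator $\sigma^\perp\subset U$ has dimension $2q-|\sigma|$, and $\Lambda\sigma^\perp$ is the common kernel of the $\iota_v$ with $v\in\sigma$. Write $t_\sigma=\prod_{v\in\sigma}t_v$ and put
$$
E_\sigma=\Lambda^{q-|\sigma|}\sigma^\perp\otimes t_\sigma,\qquad E^j=\bigoplus_{|\sigma|=j}E_\sigma\subset K^j.
$$
Then $\dim E_\sigma=\binom{2q-|\sigma|}{q}$, both sides being zero when $|\sigma|>q$. For $\omega\otimes t_\sigma\in E_\sigma$ we have
\begin{equation}\label{eq:differential}
\delta(\omega\otimes t_\sigma)=\sum_{v\notin\sigma,\ \sigma\cup v\in S}\iota_v\omega\otimes t_{\sigma\cup v},
\end{equation}
and the term indexed by $v$ belongs to $E_{\sigma\cup v}$. Hence $E^*$ is a subcomplex of $K^*$. It is a form of the skeletal rigidity complex of \cite{TW}, whose relation with the face ring goes back to \cite{Lee}. We check directly that the inclusion induces an isomorphism in cohomology.

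Filter both complexes by the number of distinct variables in a monomial, which $\delta$ does not decrease. The associated graded complex of $K^*$ is the sum over the faces $\sigma$ of the parts of degree $q$ of
$$
\Big(\Lambda U\otimes t_\sigma\,\kk[t_v:v\in\sigma],\ \sum_{v\in\sigma}\iota_v\otimes t_v\Big).
$$
Complete a basis of $\sigma^\perp$ to a basis of $U$ by forms dual to the $p_v$, $v\in\sigma$. The displayed complex becomes the tensor product of $\Lambda\sigma^\perp\otimes t_\sigma$ with the Koszul resolution of $\kk$ over $\kk[t_v:v\in\sigma]$. The cohomology of its part of degree $q$ is therefore $E_\sigma$. So the inclusion $E^*\subset K^*$ is a quasi-isomorphism on the associated graded complexes. The filtration is finite, hence $E^*$ is exact.

Choose a basis of each $E_\sigma$ and apply Lemma \ref{lem:exact}. By \eqref{eq:differential}, each pair consists of a vector of some $E_\sigma$ and a vector of some $E_{\sigma\cup v}$. Define $y(\sigma,\sigma\cup v)$ to be the number of such pairs.
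\end{proof}

\begin{remark}
For $q\leq2$, which is all that $3$-manifolds require, the proposition is elementary. If $q=1$, then $S$ consists of two points and $y=1$ on both edges. If $q=2$, the required degrees are $6$ at the empty face, $3$ at the vertices and $1$ at the edges. By planarity and Hall's theorem, each edge of $S$ can be assigned to one of its ends so that no vertex receives more than three edges. Euler's formula leaves exactly six units for the empty face.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
The local matchings are assembled by means of one identity.

\begin{lemma}\label{lem:identity}
For all integers $1\leq k\leq N-1$,
\begin{equation}\label{eq:identity}
\sum_{1\leq q\leq N/2}\binom{N-1}{q}^{-1}\binom{k}{N-2q}\binom{N-k}{q}=1.
\end{equation}
\end{lemma}

\begin{proof}
Waring's formula for a sum of two powers reads
$$
u^N+w^N=\sum_{0\leq q\leq N/2}\frac{N\,(N-q-1)!}{q!\,(N-2q)!}\,(u+w)^{N-2q}(-uw)^q.
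$$
Take $u=1+s$ and $w=-s$, and compare the coefficients of $s^i$, where $i=N-k$. Since $1\leq i\leq N-1$, we obtain
$$
\frac{N!}{k!\,i!}=\sum_q\frac{N\,(N-q-1)!}{(N-2q)!\,(2q-i)!\,(i-q)!},
$$
where the sum is over the $q$ such that $q\leq i\leq 2q\leq N$. After division by the left-hand side, the term indexed by $q$ is
$$
\frac{q!\,(N-q-1)!}{(N-1)!}\cdot\frac{k!}{(N-2q)!\,(2q-i)!}\cdot\frac{i!}{q!\,(i-q)!}.
$$
These are exactly the non-zero terms of \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N=d+2$. Let $1\leq q<N/2$, and let $\rho$ be a simplex of $T$ with $N-2q$ vertices. Its link is a homology sphere of dimension $2q-2$. The map $\tau\mapsto\rho\cup\tau$ embeds the augmented Hasse diagram of this link in the Hasse diagram of $T$. Thus Proposition \ref{prop:local} gives a non-negative function $y_\rho$ on the edges of the latter such that
\begin{equation}\label{eq:degree}
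\deg_{y_\rho}(\sigma)=\binom{N-|\sigma|}{q}\ \text{ if }\rho\subset\sigma,\qquad \deg_{y_\rho}(\sigma)=0\ \text{ otherwise}.
\end{equation}
Define
\begin{equation}\label{eq:x}
x=\sum_{1\leq q<N/2}\binom{d+1}{q}^{-1}\sum_{|\rho|=N-2q}y_\rho.
\end{equation}
A simplex $\sigma$ with $k$ vertices has $\binom{k}{N-2q}$ faces with $N-2q$ vertices. Hence $\deg_x(\sigma)$ is the sum of the terms of \eqref{eq:identity} with $q<N/2$.

If $d$ is odd, these are all the terms, so $\deg_x(\sigma)=1$ for every $\sigma$. If $d$ is even, only the term $q=N/2$ is missing. It is non-negative, and it vanishes when $k>N/2$. In this case $x$ is a fractional matching of degree $1$ at each simplex of dimension greater than $d/2$. In both cases Lemma \ref{lem:fractional} gives the required matching.
\end{proof}

\begin{remark}
The bound $d/2$ in the second assertion cannot be lowered in general. The K3 surface has Euler characteristic $24$ and a triangulation with $16$ vertices \cite{CK}. On it, every combinatorial vector field has a critical cell of dimension at least $2$.
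\end{remark}

\subsection{Other cell decompositions}
By a cubulation we mean a decomposition into cubes, any two of which are disjoint or meet in a common face.

\begin{theorem}
Every cubulation of a closed manifold of odd dimension $d$ has a complete matching.
\end{theorem}

\begin{proof}
Put $n=d+1$. For $1\leq q\leq n/2$, the link of a cube $\rho$ of dimension $n-2q$ is a simplicial homology sphere of dimension $2q-2$. Proposition \ref{prop:local} gives a function $y_\rho\geq0$ of degree $\binom{n-k}{q}$ at each $k$-cube containing $\rho$, and of degree zero elsewhere. Let $x$ be the sum of the $y_\rho$ with coefficients
$$
c_q=\binom{n/2}{q}\frac{(q!)^2\,(n-2q)!}{n!}.
$$
A $k$-cube has $2^{k-j}\binom kj$ faces of dimension $j$. Putting $i=n-k\geq1$, we find that the degree of $x$ at a $k$-cube is
$$
\sum_{q} c_q\,2^{2q-i}\binom{k}{n-2q}\binom{i}{q}
=2^{-i}\binom ni^{-1}\sum_{q}\binom{n/2}{q}4^q\binom{q}{i-q}.
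$$
The last sum is the coefficient of $s^i$ in $(1+4s(1+s))^{n/2}=(1+2s)^n$. So all the degrees are equal to $1$, and Lemma \ref{lem:fractional} applies.
\end{proof}

Some restriction on the cells is necessary.

\begin{proposition}
For each $d\geq3$, there is a regular CW decomposition of a closed connected $d$-manifold which has no complete matching.
\end{proposition}

\begin{proof}
Let $n=d+3$, and let $B$ be a simplicial $d$-polytope with $n$ pairwise disjoint hyperfaces $\delta_1,\dots,\delta_n$. Let $L$ be the complement of their interiors in $\partial B$. Take copies $B_j$ of $B$ indexed by $j\in\Z/2n\Z$. Using the identity map, glue $B_j$ to $B_{j+1}$ along $\delta_1\cup\dots\cup\delta_n$ if $j$ is even, and along $L$ if $j$ is odd.

Each $B_j$ embeds in the quotient, which is thus a regular CW complex. It is a closed manifold, since around $\partial\delta_i$ the $2n$ copies fit together like the sectors of a disc. Each $\delta_i$ has $n$ copies in the quotient, and they all have the same $d$ hyperfaces. Altogether these $n^2$ cells have only $nd+2n<n^2$ neighbours in the Hasse diagram, so they cannot all be matched.
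\end{proof}

\section{Realization of Euler structures}\label{sec:euler}

In this section $T$ is a PL triangulation of a closed, connected, oriented manifold $M$ of odd dimension $d\geq3$. We study which Euler structures are given by complete matchings on $T$ or on its barycentric subdivisions.

\subsection{Euler chains and characteristic classes}
We follow \cite{Turaev1} and \cite[\S5]{FT}. Let $T'$ be the barycentric subdivision of $T$, and let $\ul\sigma$ be the barycenter of a simplex $\sigma$. An \emph{Euler chain} is an integral $1$-chain $\xi$ of $T'$ such that
$$
\partial\xi=\sum_{\sigma\in T}(-1)^{\dim\sigma}\,\ul\sigma.
$$
An \emph{Euler structure} is an Euler chain modulo boundaries. The group $H_1(M;\Z)$ acts freely and transitively on Euler structures. The \emph{characteristic class} of $\xi$ is
$$
c(\xi)=[2\xi-W]\in H_1(M;\Z),\qquad W=\sum_{\rho\subsetneq\sigma}(-1)^{\dim\rho+\dim\sigma}\,[\ul\rho,\ul\sigma].
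$$
It satisfies $c(\xi+h)=c(\xi)+2h$. The same formula defines $c(\xi)\in H_1(M;\R)$ for an Euler chain with real coefficients.

These notions are invariant under subdivision. If $T_1$ is an iterated barycentric subdivision of $T$, the \emph{carrier} of a simplex of $T_1$ is the smallest simplex of $T$ containing it. Taking carriers defines a simplicial map $T_1'\to T'$, and this map induces the identification of Euler structures.

We view the Hasse diagram as a subgraph of $T'$, with each edge oriented from its odd-dimensional end to its even-dimensional end. A complete matching is then an Euler chain, and we say that it \emph{realizes} the corresponding Euler structure. In the same way, the fractional matching $x$ of \eqref{eq:x} is an Euler chain with real coefficients.

Let $\Gamma\subset T'$ be the dual graph of $T$. Its vertices are the $d$-simplices, and it has one edge across each $(d-1)$-simplex.

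\begin{definition}
For $a\in H_1(M;\R)$, let $\|a\|_T$ be the least $C$ such that $a$ is represented by a real cycle of $\Gamma$ with all coefficients in $[-C,C]$. The norm of an integral class is that of its real image.
\end{definition}

Equivalently, $\|a\|_T$ is the least sup norm of a simplicial $(d-1)$-cocycle which is Poincar\'e dual to $a$.

\subsection{The classes of complete matchings}

\begin{theorem}\label{thm:hull}
Let $P(T)\subset H_1(M;\R)$ be the convex hull of the characteristic classes of the complete matchings of $T$. Then
$$
\Big\{a:\|a\|_T\leq\frac{2}{d+1}\Big\}\ \subset\ P(T)\ \subset\ \big\{a:\|a\|_T\leq2^{d+1}\big\}.
$$
\end{theorem}

We need two properties of the fractional matching $x$.

\begin{lemma}\label{lem:center}
The chain $x$ takes the value $1/(d+1)$ on each edge joining a $(d-1)$-simplex to a $d$-simplex. Moreover $c(x)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:degree}, $y_\rho$ vanishes on the edges at a $d$-simplex unless $q=1$. If $q=1$, then $\rho$ is a $(d-1)$-simplex and $y_\rho=1$ on the two edges joining $\rho$ to a $d$-simplex. This gives the first assertion.

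Let $\alpha$ be a real simplicial $1$-cocycle of $T$. We regard it as a closed $1$-form which, on each simplex, is the differential of an affine function. The barycenter of $\sigma$ is the mean of the barycenters of its faces with $j$ vertices. Therefore
\begin{equation}\label{eq:mean}
\sum_{\rho\subset\sigma,\ |\rho|=j}\langle\alpha,[\ul\rho,\ul\sigma]\rangle=0\qquad\text{for all $\sigma$ and all $j\geq1$}.
\end{equation}
In particular $\langle\alpha,W\rangle=0$. On the star of $\rho$, the form $\alpha$ has a primitive which vanishes at $\ul\rho$. By Stokes' formula and \eqref{eq:degree},
$$
\langle\alpha,y_\rho\rangle=\sum_{\sigma\supset\rho}(-1)^{\dim\sigma}\binom{d+2-|\sigma|}{q}\langle\alpha,[\ul\rho,\ul\sigma]\rangle.
$$
By \eqref{eq:mean}, the sum of these numbers over all $\rho$ with $d+2-2q$ vertices is zero. Thus $\langle\alpha,2x-W\rangle=0$ for every $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
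Suppose $\|a\|_T\leq2/(d+1)$, and represent $a/2$ by a cycle $z$ of $\Gamma$ with coefficients of absolute value at most $1/(d+1)$. Each edge of $\Gamma$ is the union of two edges of the Hasse diagram. By Lemma \ref{lem:center}, the chain $x+z$ is non-negative and $c(x+z)=a$. It has the same boundary as $x$, so all its degrees are $1$. By Lemma \ref{lem:fractional} it is a convex combination of complete matchings. Since $c$ is affine, $a\in P(T)$.

Conversely, let $\xi$ be a complete matching, so that $c(\xi)=2[\xi-x]$ over $\R$. At each vertex of the Hasse diagram, the absolute values of the coefficients of $\xi-x$ add up to at most $2$. Write this cycle as a positive combination of simple closed paths, without cancellation. The paths through a given vertex then have total weight at most $1$.

For each edge $e$ of the Hasse diagram, choose a $d$-simplex $F_e$ containing both ends of $e$. When a path passes through $\sigma$ along edges $e$ and $e'$, replace this passage by a simple path of $\Gamma$ from $F_e$ to $F_{e'}$ in the open star of $\sigma$. Open stars are contractible, so the homology class is unchanged. The new path crosses a $(d-1)$-simplex only if $\sigma$ is one of its $2^d-1$ faces. Hence $\|[\xi-x]\|_T\leq2^d$.
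\end{proof}

\subsection{Realization after a bounded number of subdivisions}
Theorem \ref{thm:hull} concerns a convex hull in real homology. The next theorem realizes individual Euler structures, torsion included.

\begin{theorem}\label{thm:subdivision}
For each odd $d\geq3$ and each $C\geq0$ there is an integer $r=r(d,C)$ with the following property. For all $M$ and $T$, every Euler structure $\mathfrak e$ such that $\|c(\mathfrak e)\|_T\leq C$ is realized by a complete matching on the $r$-th barycentric subdivision of $T$.
\end{theorem}

\begin{proof}
Pulling back a cocycle by a simplicial approximation $T'\to T$ of the identity does not increase its sup norm. At the cost of one subdivision, we may therefore replace $T$ by $T'$. We then have a simplicial map $\pi$ from $T$ to the standard $d$-simplex $\Delta$ which is bijective on each $d$-simplex.

\smallskip\noindent\textbf{Step 1: a bounded integral cycle.}
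Let $\xi_0$ be a complete matching on $T$, given by Theorem \ref{thm:main}, and write $\mathfrak e=[\xi_0]+h$. By Theorem \ref{thm:hull}, $\|h\|_T\leq C/2+2^d$. Take an integral cycle $z_0$ of $\Gamma$ representing $h$, and a real $2$-chain $u$ of the dual cell decomposition such that $z_0+\partial u$ has sup norm $\|h\|_T$. Round each coefficient of $u$ to a nearest integer. Each edge of $\Gamma$ lies in exactly $d$ dual $2$-cells. So we obtain an integral cycle $z$, representing $h$ in $H_1(M;\Z)$, whose coefficients have absolute value at most
$$
m=\lceil C/2+2^d+d/2\rceil.
$$

\smallskip\noindent\textbf{Step 2: models in the standard simplex.}
In each hyperface of $\Delta$ choose $m$ straight segments, called \emph{slits}. Each slit joins an interior point of the hyperface, its \emph{tip}, to a point of the boundary of the hyperface. Since $d\geq3$, all the $(d+1)m$ slits can be chosen pairwise disjoint.

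Consider a family of disjoint pairs of slits. A finite disjoint union of PL arcs does not separate the sphere $\partial\Delta$. We can therefore choose successively, for each pair, a PL arc $\beta\subset\partial\Delta$ which starts at one tip along its slit and ends at the other tip along its slit, so that these arcs are pairwise disjoint. Identify the complement of the barycenter of $\Delta$ radially with $\partial\Delta\times[0,1)$, and define the \emph{fin} of $\beta$ to be $\beta\times(0,\frac12]$. It is the disjoint union of the open disc $D_\beta=\Int\beta\times(0,\frac12)$ and of an open arc $A_\beta$, whose ends are the two tips.

Make these choices once, for each of the finitely many families of pairs. There is an iterated derived subdivision of $\Delta$ in which all the tips, the slits, and the closures of the fins and of the arcs $A_\beta$ are subcomplexes \cite[Chapter 1]{Zeeman}. Indeed, these polyhedra are unions of cells of a finite arrangement of hyperplanes. For each hyperplane in turn, perform a derived subdivision in which the new vertex of a simplex lies on the hyperplane whenever this is possible. The number $r$ of subdivisions depends only on $d$ and $m$. Pulling back by $\pi$ gives a subdivision $T_1$ of $T$. It is isomorphic to the $r$-th barycentric subdivision by an isomorphism preserving carriers, so it is enough to work on $T_1$.

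\smallskip\noindent\textbf{Step 3: the matching.}
If $z$ crosses a $(d-1)$-simplex $R$ of $T$ with multiplicity $k\geq0$, lift $k$ of the slits of $\pi(R)$ to $R$. They are incoming for one adjacent $d$-simplex and outgoing for the other, according to the direction of $z$. Since $z$ is a cycle, each $d$-simplex $F$ has as many incoming as outgoing slits. Pair the incoming slits with the outgoing ones, and lift to $F$ the fins chosen for this family of pairs. To each fin we associate two sets:
\begin{enumerate}
\item[(a)] the union of $A_\beta$ and the tip of the outgoing slit;
\item[(b)] the union of $D_\beta$ and the incoming slit without its two ends.
\end{enumerate}
These sets are pairwise disjoint, and each is a locally closed union of open cells of $T_1$. The first is homeomorphic to a closed half-line and the second to a closed half-plane. So they are acyclic, and we choose a complete matching on each of them.

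For a simplex $\sigma$ of $T$, let $\sigma^\circ$ be what remains of $\Int\sigma$ after the removal of all these sets. The removed part is empty, or a disjoint union of half-open segments, or a disjoint union of fins. It is closed in $\Int\sigma$, it has dimension less than $\dim\sigma$, and its compactly supported cohomology vanishes. Thus $H^*_c(\sigma^\circ)\to H^*_c(\Int\sigma)$ is an isomorphism. If $\sigma_1\subset\sigma$ is a simplex of $T_1$ of the same dimension as $\sigma$, then $H^*_c(\Int\sigma_1)\to H^*_c(\Int\sigma)$ is an isomorphism too. Hence so is $H^*_c(\Int\sigma_1)\to H^*_c(\sigma^\circ)$, and $\sigma^\circ-\Int\sigma_1$ is acyclic.

For each pair $(\sigma,\tau)$ of $\xi_0$, choose such simplices $\sigma_1\subset\sigma$ and $\tau_1\subset\tau$, with $\sigma_1$ a hyperface of $\tau_1$. Match $\sigma_1$ with $\tau_1$, and choose complete matchings on $\sigma^\circ-\Int\sigma_1$ and on $\tau^\circ-\Int\tau_1$. We have now defined a complete matching $\xi$ on $T_1$.

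\smallskip\noindent\textbf{Step 4: the Euler structure.}
We compute the image of $\xi$ under the carrier map $T_1'\to T'$. A pair of cells with the same carrier contributes nothing. The pairs $(\sigma_1,\tau_1)$ contribute $\xi_0$. Consider a fin in $F$, with incoming slit in $R$ and outgoing slit in $R'$. The cells of the set (a) are carried by $F$, except for one vertex carried by $R'$. This set therefore contributes $[\ul F,\ul{R}']$. The cells of the set (b) are carried by $F$ or by $R$, and among the latter there is one more edge than there are vertices. This set therefore contributes $[\ul R,\ul F]$. The sum over all fins is $z$. Hence $\xi$ realizes $[\xi_0+z]=\mathfrak e$.
\end{proof}

\begin{remark}
A bound on the norm is necessary. In the $r$-th barycentric subdivision, each $(d-1)$-simplex is cut into $(d!)^r$ pieces. By Theorem \ref{thm:hull}, an Euler structure realized there satisfies $\|c(\mathfrak e)\|_T\leq2^{d+1}(d!)^r$.
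\end{remark}

\subsection{Three-manifolds}
Suppose now that $d=3$. Euler structures are the same as $\Spinc$-structures, and $c$ is Poincar\'e dual to the first Chern class, up to a sign convention \cite{Turaev2}. The \emph{dual Thurston ball} is the set of $a\in H_1(M;\R)$ such that $|a\cdot b|$ is at most the Thurston norm of $b$, for all $b\in H_2(M;\R)$. It contains the classes of cooriented taut foliations \cite{Thurston}. By the adjunction inequality \cite[\S7]{OS2}, it also contains $c(\mathfrak s)$ whenever $\widehat{HF}(M,\mathfrak s)\neq0$.

\begin{corollary}\label{cor:thurston}
For every triangulation $T$ of a closed connected oriented $3$-manifold, $P(T)$ contains the dual Thurston ball. Moreover, there is a universal integer $r$ such that each $\Spinc$-structure whose characteristic class lies in this ball is realized by a complete matching on the $r$-th barycentric subdivision of $T$. This applies in particular to all $\Spinc$-structures with non-zero Heegaard Floer homology.
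\end{corollary}

\begin{proof}
By a theorem of Gabai \cite[Corollary 6.18]{Gabai}, the Gromov norm on $H_2(M;\R)$ is twice the Thurston norm. A class $a$ of the dual Thurston ball therefore defines a linear form of norm at most $1/2$ on the space of real simplicial $2$-cycles, equipped with the $\ell^1$-norm. By the Hahn--Banach theorem, it extends to a $2$-cochain of sup norm at most $1/2$. This cochain vanishes on boundaries, so it is a cocycle, and it is dual to $a$. Thus $\|a\|_T\leq1/2=2/(d+1)$. Apply Theorems \ref{thm:hull} and \ref{thm:subdivision}.
\end{proof}

Finally we determine when a fixed triangulation realizes every Euler structure. The proof uses the classical determinant of Fox derivatives. The last two critical cells are cancelled inside one tetrahedron, as in \cite{Gallais}.

\begin{theorem}\label{thm:qhs}
Let $T$ be any triangulation of a closed connected oriented $3$-manifold $M$. All Euler structures of $M$ are realized by complete matchings on $T$ itself if and only if $H=H_1(M;\Z)$ is finite.
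\end{theorem}

\begin{proof}
The condition is necessary because $T$ has finitely many matchings. Suppose that $H$ is finite, and fix a tetrahedron $F=vabc$. Choose a spanning tree $Y$ of the $1$-skeleton which contains $va$ and $vb$. The graph $\Gamma-F$ is connected, since any two neighbours of $F$ are joined by a path around an edge of $F$. So we can choose a spanning tree $Y^*$ of $\Gamma$ which does not cross $vab$.

Let $\mathcal E$ be the set of edges outside $Y$, and let $\mathcal T$ be the set of triangles not crossed by $Y^*$. These sets have the same cardinality because $\chi(M)=0$. Consider a bijection $\mu:\mathcal T\to\mathcal E$ such that $\mu(t)$ is an edge of $t$ for each $t$. Match $t$ with $\mu(t)$. Match each vertex other than $v$ with the first edge of its path to $v$ in $Y$, and each tetrahedron other than $F$ with the first triangle crossed by its path to $F$ in $Y^*$. Only $v$ and $F$ are critical. Necessarily $\mu(vab)=ab$, so we can replace the pairs $(a,va)$ and $(ab,vab)$ by
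$$
(v,va),\qquad(a,ab),\qquad(vab,F).
$$
This gives a complete matching $\xi_\mu$. As a chain, it is the sum of $\sum_t[\ul{\mu(t)},\ul t]$ and of a chain independent of $\mu$.

The manifold $M-\Int F$ collapses onto the union $X$ of the $1$-skeleton and of the triangles of $\mathcal T$. Hence $H_1(X/Y;\Z)=H$. For a suitable choice of lifts of the cells, the chain complex of the maximal abelian cover of $X/Y$ is
$$
\Z[H]^{\mathcal T}\xrightarrow{\ J\ }\Z[H]^{\mathcal E}\xrightarrow{\ (h_e-1)_{e\in\mathcal E}\ }\Z[H],
$$
where the elements $h_e$ generate $H$. The composition is zero. Multiplying by the adjugate of $J$ gives $(h_e-1)\det J=0$ for all $e$, so $\det J$ is an integer multiple of $\sum_{h\in H}h$. Its augmentation is the determinant of a presentation matrix of $H$, which is $\pm|H|$. Therefore
$$
\det J=\pm\sum_{h\in H}h.
$$
The entry $J_{e,t}$ is zero if $e$ is not an edge of $t$. Otherwise it is $\pm g$, where the lift of $t$ contains the translate by $g$ of the lift of $e$. So the non-zero terms of the determinant are elements $\pm g_\mu$, with $g_\mu\in H$, indexed by the bijections $\mu$ considered above. Moreover $g_{\mu'}g_\mu^{-1}$ is the class of the cycle $\xi_\mu-\xi_{\mu'}$. Every element of $H$ occurs among the $g_\mu$, so the $\xi_\mu$ realize all the Euler structures.
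\end{proof}

\begin{remark}
The sets $\mathcal E$ and $\mathcal T$ define a Heegaard diagram on the boundary of a regular neighbourhood of the $1$-skeleton, and the bijections $\mu$ are the generators of its Floer complex \cite{OS1}. Thus, on any triangulation of a rational homology $3$-sphere, $\widehat{HF}$ is computed by a complex with a basis of complete matchings. When $H$ is infinite, we do not know whether one can take $r=0$ in Corollary \ref{cor:thurston}.
\end{remark}

\end{document}
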